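\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\head}[1]{\par\vspace{0.6cm}\centerline{\textsc{#1}}\nopagebreak\vspace{0.3cm}}
\newcommand{\stm}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}[1][Proof]{\par\medskip\noindent\textsl{#1.}\ }
\newcommand{\eop}{\ $\square$\par\medskip}

\begin{document}

\title{The structure of $q$-homotopy skein modules\\ of oriented $3$-manifolds}
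\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\begin{quote}
\textsc{ABSTRACT.} \ We calculate the $q$-homotopy skein module over
$\Z[q^{\pm1},z]$ for all irreducible atoroidal $3$-manifolds, in
particular for all hyperbolic ones. After inverting $q-q^{-1}$ we
calculate it for every compact oriented $3$-manifold. We also decide
when the module is free modulo torsion. For manifolds with essential
spheres or tori the structure at $q=\pm1$ is left open in general; we
show that it is not given by the coinvariants of the string bracket.
\end{quote}
\end{small}

\head{INTRODUCTION}

The $q$-homotopy skein module $\cH(M)$ of an oriented $3$-manifold
receives the most general link homotopy invariant that obeys the
Homflypt relation at crossings between different components. Przytycki
[P] defined it as a deformation of the module $\cC(M)$ of [H-P], and
studied it for thickened surfaces. Kaiser [K-1] found all $M$ for which
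it is free. These are a few manifolds with abelian fundamental group,
and in all other cases there is torsion. He also gave a presentation for
every $M$, and later related it to string topology [K-2] (see [K-3] for
the isotopy version). The relations of this presentation come from
recursive expansions of links. They depend on choices, and in general
only their leading terms are known, so the module cannot be read off
from them. The list [O] records Kaiser's theorem and asks:

\stm{Problem ([O], 4.13):} Calculate $\cH(M)$ for each $3$-manifold $M$.

\medskip

We solve this problem for all irreducible atoroidal manifolds, and for
all compact manifolds away from $q^2=1$. The idea is to compare $\cH(M)$
with a skein module $\cA(M)$ in which each component of a link is
remembered only up to homology in the complement of the others. This
module is combinatorial and can be written down in closed form. The
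kernel of $\cH(M)\to\cA(M)$ is killed by $z(q-q^{-1})$. In an
irreducible atoroidal manifold the relations of $\cH(M)$ turn out to be
exactly those of $\cA(M)$, multiplied by $z(q-q^{-1})$. In this way
non-separating surfaces of any genus enter the structure of $\cH(M)$,
although the specializations $q=1$ and $z=0$ are obstructed only by
spheres and tori.

We do not solve the whole problem. If $M$ contains essential spheres or
tori, the structure along $q^2=1$ remains undetermined in general. For
submanifolds of rational homology spheres we reduce it to $\cC(M)$. We
also disprove the obvious candidate for a closed formula for $\cC(M)$.

\head{1.\ STATEMENT OF THE MAIN RESULTS}

Put $\Lambda=\Z[q^{\pm1}]$, $R=\Lambda[z]$ and $\delta=q^{-1}-q$. For a
module $X$ we write $X_\delta=X[\delta^{-1}]$, and $X^{(\infty)}$ for the
direct sum of countably infinitely many copies of $X$. The $3$-manifold
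$M$ is always compact, connected and oriented. Filling boundary spheres
with balls changes no skein module, so we assume that there are none. As
in [K-1], $M$ is called \textit{atoroidal} if every $\pi_1$-injective map
of a torus is homotopic into $\partial M$.

The $R$-module $\cH(M)$ is generated by the link homotopy classes of
oriented links in $M$, the empty link included. Its relations are
$$q^{-1}K_+-qK_-=zK_0,$$
where $K_\pm$ differ at one \textit{mixed} crossing, that is, a crossing
between different components, and $K_0$ is the oriented smoothing. It is
graded: $z$ has degree $1$, and the degree of a link $K$ is its number
$|K|$ of components. We put $\cC(M)=\cH(M)/(q-1)\cH(M)$ and
$\cL(M)=\cH(M)/z\cH(M)$.

Let $\fb(M)$ be the set of finite multisets of conjugacy classes of
$\pi_1(M)$, and $\fa(M)$ the set of finite multisets of elements of
$H_1(M)$. Write $\alpha\mapsto\bar\alpha$ for the surjection
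$\fb(M)\to\fa(M)$. For each $\alpha\in\fb(M)$ choose a \textit{standard
link} $K_\alpha$ whose components represent $\alpha$. Induction on the
number of components shows that these links generate, so they define an
epimorphism
$$\sigma:R\fb(M)\longrightarrow\cH(M).$$

For $\eta=\langle h_1,\dots,h_n\rangle\in\fa(M)$ let $\kappa(\eta)\geq0$
be the greatest common divisor of the intersection numbers
$$S\cdot\sum_{j\neq i}h_j,\qquad 1\leq i\leq n,\quad S\in H_2(M).$$
For $\alpha\in\fb(M)$ define $\lambda(\alpha)$ in the same way from
$\bar\alpha$, but allow for $S$ only the tori traced by self-homotopies of
the $i$-th loop of $\alpha$. By duality, the intersection pairing
$H_2(M)\otimes H_1(M)\to\Z$ vanishes if and only if
$2b_1(M)=b_1(\partial M)$.

Kaiser proved that $\cH(M)$ is free exactly when $\pi_1(M)$ is abelian
and $2b_1(M)=b_1(\partial M)$, and that $\cC(M)$ is free if $M$ is
atoroidal and $\pi_2(M)=0$ [K-1, 1.1]. We shall use his isomorphism
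[K-1, 1.2]
\begin{equation}\label{L}
\cL(M)\cong\bigoplus_{\alpha\in\fb(M)}\Lambda/(q^{2\lambda(\alpha)}-1),
\end{equation}
in which $K_\alpha$ generates the summand of $\alpha$. Our first result
needs no hypothesis on $M$.

\stm{Theorem 1.1.} \textit{For every $M$, the $R_\delta$-module
$\cH(M)_\delta$ is presented by generators $e_\alpha$, $\alpha\in\fb(M)$,
and the relations}
$$(q^{2\lambda(\alpha)}-1)e_\alpha=0,\qquad
z(q^{2\kappa(\bar\alpha)}-1)e_\alpha=0,\qquad
z(e_\alpha-e_\beta)=0\ \text{ if }\bar\alpha=\bar\beta .$$

In particular $\cH(M)\otimes_R\Q(q,z)$ has a basis indexed by the $\eta$
with $\kappa(\eta)=0$. These are the multisets with at most one entry and
the multisets all of whose entries pair trivially with $H_2(M)$.

\medskip

To describe the module over $R$ itself, write $M$ as a compact connected
oriented submanifold $W\subset S^3$ with $2$- and $3$-handles attached.
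For example, $W$ may be a Heegaard handlebody or the exterior of a
surgery link. Let $\gamma_1,\dots,\gamma_m\subset\partial W$ be the
disjoint oriented attaching curves of the $2$-handles. Put
$$G=H_1(W),\qquad r_k=[\gamma_k]\in G,\qquad
\ell_k=\lk(\gamma_k,\,\cdot\,):G\to\Z ,$$
with linking numbers taken in $S^3$. Let $P=R[x_g:g\in G]$ be the
polynomial ring, and put $[d]=(q^{2d}-1)/(q-q^{-1})\in\Lambda$ for
$d\in\Z$. Let $\cU\subset P$ be the $R$-submodule (not the ideal) spanned
by the polynomials
\begin{equation}\label{slide}
x_{g_0}x_{g_1}\cdots x_{g_n}-\sum_{J\subset\{1,\dots,n\}}
x_{g_0+r_k+\sum_{j\in J}g_j}\ \prod_{j\in J}z[\ell_k(g_j)]\
\prod_{j\in\{1,\dots,n\}\setminus J}q^{2\ell_k(g_j)}x_{g_j},
\end{equation}
where $1\leq k\leq m$, $n\geq0$ and $g_0,\dots,g_n\in G$.

A \textit{replacement} exchanges one component of a link for a knot that
is homologous to it in the complement of the other components. Let
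$\cN(M)\subset\cH(M)$ be spanned by the differences of links related by a
replacement, and put $\cA(M)=\cH(M)/\cN(M)$.

\stm{Theorem 1.2.}

\noindent a) \textit{For every $M$ we have $z\delta\,\cN(M)=0$ and
$\cA(M)\cong P/\cU$.}

\noindent b) \textit{Let $M$ be atoroidal with $\pi_2(M)=0$. Then
$\ker\sigma=z\delta\cdot\sigma^{-1}(\cN(M))$ for every choice of standard
links. If moreover $\pi_1(M)$ is not abelian, then}
$$\cH(M)\ \cong\ P/z\delta\,\cU\ \oplus\ (R/z\delta R)^{(\infty)}.$$

The manifolds in b) with abelian fundamental group are among those whose
module is free by [K-1]. So $\cH(M)$ is now known for the whole class,
which contains all manifolds with hyperbolic interior.

If $M$ is given by surgery on a framed link, then $G=\Z^m$, the $r_k$ are
the rows of the linking matrix, and $\ell_k$ is the $k$-th coordinate.
Hence the module of a closed hyperbolic manifold is determined by this
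matrix. For instance, all hyperbolic $0$-surgeries on knots have the same
module, given by $G=\Z$, $r_1=0$ and $\ell_1=\mathrm{id}$.

The next theorem shows what the homological half of Kaiser's freeness
criterion means when taken alone.

\stm{Theorem 1.3.}

\noindent a) \textit{For every $M$ the following are equivalent:}
\begin{itemize}
\item[(i)] $2b_1(M)=b_1(\partial M)$;
\item[(ii)] \textit{$\cH(M)/\Tors\cH(M)$ is free;}
\item[(iii)] \textit{some non-zero element of $R$ annihilates $\Tors\cH(M)$;}
\item[(iv)] \textit{$z\delta$ annihilates $\Tors\cH(M)$.}
\end{itemize}

\noindent b) \textit{If these hold, then $\cH(M)\cong R\fa(M)\oplus\cN$,
where $\cN=\cN(M)$ is the torsion submodule. It is the fibre product of
$\cN/z\cN$ and $\cN/\delta\cN$ over $\cN/(z,\delta)\cN$. Here $\cN/z\cN$
is isomorphic to the kernel of $\Lambda\fb(M)\to\Lambda\fa(M)$, and
$$\cN/\delta\cN\cong\overline{\cC}(M)\otimes_{\Z[z]}R/\delta R
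\qquad(z\mapsto qz),$$
where $\overline{\cC}(M)$ is the kernel of
$\cC(M)\to\cA(M)/(q-1)\cA(M)\cong\Z[z]\fa(M)$.}

\medskip

For example, let $M$ be closed and hyperbolic with $b_1(M)>0$. Then
$\cC(M)$ and $\cL(M)$ are free, but $\cH(M)$ is not even a direct sum of
cyclic modules.

What remains is the case $q=1$ in the presence of essential spheres and
tori. By [K-2], the leading term of a relation of $\cC(M)$ is $z$ times a
value of the string bracket of [C-S], extended to $\Z\fb(M)$ as a
derivation. One might hope that $\cC(M)$ is isomorphic to the quotient of
$\Z[z]\fb(M)$ by these leading terms. In that quotient, an element killed
by a power of $z$ is killed by $z$. So the following result refutes the
hope, even rationally and even for homology spheres.

\stm{Theorem 1.4.} \textit{Let $M=M_1\cup_TM_2$, where each $M_i$ has
boundary the torus $T$ and hyperbolic interior of finite volume. Then
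there is $x\in\cC(M)\otimes\Q$ with $z^2x=0$ and $zx\neq0$.}

\medskip

The paper is arranged as follows. In section 2 we classify links up to
replacements by weighted graphs. In section 3 we compute $\cA(M)$ by a
state sum. Section 4 contains the form of the mapping space method of
Lin and Kaiser that we need. Theorems 1.1 to 1.3 are deduced in section
5, and theorem 1.4 is proved in section 6.

\head{2.\ LINKS UP TO HOMOLOGY}

Call two links \textit{homologous} if they are joined by a finite
sequence of replacements. An isotopy can be cut into steps so small that
the components may be moved one at a time. Hence link homotopic links are
homologous.

The band relation in the next proof is the source of the torsion found in
[P, \S7], and it is the $\Delta$-relation of [K-1].

\stm{Lemma 2.1.} $z\delta\,\cN(M)=0$.

\pf Take two disjoint arcs joining the same two components of a link.
Push fingers of the first component along both arcs until they touch the
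second. Denote the resolutions of the two double points by two indices.
Once one double point is smoothed, the other is a self-crossing. So
$K_{0+}=K_{0-}$ and $K_{+0}=K_{-0}$ are the band sums along the two arcs.
Applying the skein relation at either double point gives
$$z\delta K_{0+}=q^{-2}K_{++}-K_{+-}-K_{-+}+q^2K_{--}=z\delta K_{+0}.$$

Now let $X$ be the complement of all but one component of a link. It is
connected, and the link homotopy class depends only on the free homotopy
class in $X$ of the remaining component. For $c,a,g\in\pi_1(X)$, both $c$
and $caga^{-1}g^{-1}$ are represented by band sums of two fixed knots of
classes $ca$ and $a^{-1}$. So $z\delta K$ does not change when $c$ is
multiplied by a commutator.\eop

A \textit{graph} $\Gamma$ will mean a finite set $I$ of vertices, with
weights $g_i\in G$ and integers $l_{ij}=l_{ji}$ for $i\neq j$. Graphs are
taken up to isomorphism. A link in the interior of $W$ has a graph, given
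by the homology classes and the linking numbers of its components. The
$k$-th \textit{slide} at the vertex $i$ is the change
$$g_i\mapsto g_i+r_k,\qquad l_{ij}\mapsto l_{ij}+\ell_k(g_j)\quad(j\neq i).$$

\stm{Lemma 2.2.} \textit{Homology classes of links in $M$ correspond
bijectively to graphs modulo slides.}

\pf Let $L$ be a link in $W$ with weights $g_j$. The meridians of $L$
generate the kernel of the surjection $H_1(W\setminus L)\to G$, and they
are detected by linking numbers. So weight and linking numbers define an
isomorphism
$$H_1(W\setminus L)\cong G\oplus\Z^{|L|}.$$
The group $H_1(M\setminus L)$ is its quotient by the classes
$(r_k,(\ell_k(g_j))_j)$ of the curves $\gamma_k$. It follows that every
graph occurs and that every slide is realized by a replacement. It also
follows that a replacement in $M$ between two links in $W$ changes the
graph by slides and their inverses.

The closure of $M\setminus W$ is a regular neighbourhood of the union of
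$\partial M$ and a $1$-complex. So finitely many links can be moved into
$W$ by a single ambient isotopy, fixing those which are already in $W$.
Thus every link is homologous to one in $W$, and homologous links in $W$
have graphs related by slides.

Finally let $K,K'\subset W$ have the same graph. We may assume that they
are disjoint. For $i<j$, band $K_i'$ to small meridians of $K_j$ so as to
achieve $\lk(K_i',K_j)=l_{ij}$. These are replacements in $K'$, and they
preserve its graph. Now exchange $K_1$ for $K_1'$, then $K_2$ for $K_2'$,
and so on. At each step the old and the new component have the same
weight and the same linking numbers with the rest. So each step is a
replacement.\eop

For a partition $\xi$ of $I$ let $|\xi|$ be the number of blocks. The
\textit{fusion} $\Gamma_\xi$ has the blocks as vertices, with
$$g_B=\sum_{i\in B}g_i,\qquad l_{BC}=\sum_{i\in B,\,j\in C}l_{ij}.$$
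Let $(ij)$ be the partition whose only block with more than one element
is $\{i,j\}$. Let $\Gamma^{ij}$ be obtained from $\Gamma$ by adding $1$
to $l_{ij}$. Slides commute with $\Gamma\mapsto\Gamma^{ij}$. Since
$\ell_k$ is additive, a slide of $\Gamma$ at $i$ induces the same slide
of $\Gamma_\xi$ at the block of $i$.

Every mixed skein triple can be moved into $W$, where its graphs have the
form $\Gamma^{ij},\Gamma,\Gamma_{(ij)}$. All such triples of graphs
occur. We conclude:

\stm{Corollary 2.3.} \textit{$\cA(M)$ is the free $R$-module on all
graphs, modulo slides and the relations}
\begin{equation}\label{gs}
q^{-1}\Gamma^{ij}-q\Gamma=z\Gamma_{(ij)}.
\end{equation}

\head{3.\ THE STATE SUM}

Put $\cB(M)=\cA(M)/z\cA(M)$, and write $\langle\Gamma\rangle$ for the
class of a graph in this $\Lambda$-module. Its relations are the slides
and $\langle\Gamma^{ij}\rangle=q^2\langle\Gamma\rangle$.

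\stm{Lemma 3.1.} \textit{There is an isomorphism
$$\cB(M)\cong\bigoplus_{\eta\in\fa(M)}\Lambda/(q^{2\kappa(\eta)}-1).$$
A link whose components have the homology classes $\eta$ corresponds to
a power of $q$ in the summand of $\eta$.}

\pf Up to a power of $q$, every graph equals one with all $l_{ij}=0$. So
the degree $n$ part of $\cB(M)$ is the free $\Lambda$-module on $G^n$,
modulo permutations and the identifications
$$(g_1,\dots,g_n)=q^{2\ell_p(\sum_{j\neq i}g_j)}(g_1,\dots,g_i+r_p,\dots,g_n).$$
Here $p\in\Z^m$, $r_p=\sum p_kr_k$ and $\ell_p=\sum p_k\ell_k$. For
$k\neq k'$ both $\ell_k(r_{k'})$ and $\ell_{k'}(r_k)$ equal
$\lk(\gamma_k,\gamma_{k'})$. Hence the moves at different vertices
commute. We are therefore dividing by an action of
$(\Z^m)^n\rtimes\Sigma_n$, which permutes the basis $G^n$ up to powers
of $q$.

Since $H_1(M)=G/\langle r_1,\dots,r_m\rangle$, the orbits on $G^n$ are
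the multisets $\eta$ with $n$ entries. Represent $\eta$ by a tuple in
which equal classes have equal lifts. Its stabilizer is generated by
permutations of equal entries, which contribute no power of $q$, and by
the moves with $r_p=0$. If $r_p=0$, then $\sum p_k\gamma_k$ bounds a
$2$-chain in $W$. Together with cores of the $2$-handles this gives a
class $S\in H_2(M)$, and $\pm\ell_p$ is the intersection number with $S$.
Every class in $H_2(M)$ arises in this way. So the stabilizer acts
through the group generated by $q^{2\kappa(\eta)}$.\eop

Przytycki identified the class of a link in $\cH(S^3)$ with a dichromatic
polynomial [P, \S3]. The following sum is the analogue for $M$ of the
Potts model expansion of that polynomial. Put $t=z/\delta\in R_\delta$.

\stm{Proposition 3.2.} \textit{The formula
$$\Psi(\Gamma)=\sum_\xi t^{|I|-|\xi|}\langle\Gamma_\xi\rangle,$$
with $\xi$ running through all partitions of $I$, defines an isomorphism
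of $R_\delta$-modules
$\Psi:\cA(M)_\delta\to\cB(M)_\delta[z]$. It is the identity modulo $z$.}

\pf The sum is invariant under slides. In
$q^{-1}\Psi(\Gamma^{ij})-q\Psi(\Gamma)$, the partitions that separate $i$
from $j$ contribute zero. The others are the partitions of the vertices
of $\Gamma_{(ij)}$. Each of them contributes
$\delta t^{|I|-|\xi|}\langle\Gamma_\xi\rangle
=zt^{|I|-1-|\xi|}\langle\Gamma_\xi\rangle$. So $\Psi$ respects
\eqref{gs}.

Let $\mu$ be the M\"obius function of the lattice of partitions, whose
least element $0$ is the partition into singletons. Put
$$E(\Gamma)=\sum_\xi\mu(0,\xi)\,t^{|I|-|\xi|}\,\Gamma_\xi\ \in\cA(M)_\delta .$$
This is also invariant under slides. The element
$q^{-1}(\Gamma^{ij})_\xi-q\Gamma_\xi$ equals $z\Gamma_{\xi\vee(ij)}$ if
$\xi$ separates $i$ from $j$, and $\delta\Gamma_\xi$ otherwise. Therefore
$$q^{-1}E(\Gamma^{ij})-qE(\Gamma)=\delta\sum_\zeta
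\Big(\sum_{\xi\vee(ij)=\zeta}\mu(0,\xi)\Big)t^{|I|-|\zeta|}\Gamma_\zeta .$$
The inner sums vanish; this is Weisner's theorem. Indeed, their total
over all $\zeta\leq\zeta_0$ is $\sum_{\xi\leq\zeta_0}\mu(0,\xi)=0$ if
$(ij)\leq\zeta_0$, and is an empty sum otherwise. So $E$ defines an
$R_\delta$-linear map $\cB(M)_\delta[z]\to\cA(M)_\delta$.

The partitions of the vertices of $\Gamma_\xi$ are the partitions
$\zeta\geq\xi$. In $\Psi E$ and $E\Psi$ the term of $\zeta$ thus carries
the factors $\sum_{\xi\leq\zeta}\mu(0,\xi)$ and
$\sum_{\xi\leq\zeta}\mu(\xi,\zeta)$. Both are $1$ for $\zeta=0$ and $0$
otherwise. Hence $E=\Psi^{-1}$.\eop

\stm{Corollary 3.3.} \textit{Choose for each $\eta\in\fa(M)$ one link
with homology classes $\eta$. These links generate $\cA(M)$. If the
intersection pairing of $M$ vanishes, they are a basis.}

\pf They generate modulo $z$ by 3.1, hence they generate by induction on
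the degree. If the pairing vanishes, they are a basis of $\cB(M)$. Their
images under $\Psi$ are then linearly independent, because
$\Psi(\Gamma)-\langle\Gamma\rangle$ involves only graphs with fewer
vertices.\eop

\stm{Proposition 3.4.} \textit{Sending $x_{g_1}\cdots x_{g_n}$ to the
graph with these weights and all $l_{ij}=0$ induces an isomorphism
$P/\cU\to\cA(M)$.}

\pf Apply 2.3 and 3.3 to $W$, with no handles attached. This shows that
the module of graphs modulo \eqref{gs} alone is $P$. We have to divide it
by the differences $D_k(\Gamma,i)$ between a graph and its $k$-th slide
at $i$. Slides commute with the two operations in \eqref{gs}. So these
differences themselves satisfy \eqref{gs}, the marked vertex being
carried along under fusion. By induction on the number of vertices and on
$\sum|l_{ij}|$, it is enough to use graphs with all $l_{ij}=0$.

Slide such a graph with weights $g_0,\dots,g_n$ at the vertex $0$. The
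result has weight $g_0+r_k$ at $0$, and its only possibly non-zero
linking numbers are $l_{0j}=\ell_k(g_j)$. By \eqref{gs} and the identity
$[d+1]=q^2[d]+q$, a graph with $l_{0j}=d$ satisfies
$$\Gamma=q^{2d}\,\Gamma|_{l_{0j}=0}+z[d]\,\Gamma_{(0j)}.$$
In our case the fusion does not alter the other linking numbers at the
vertex $0$. Applying the formula for $j=1,\dots,n$ turns $D_k(\Gamma,0)$
into \eqref{slide}.\eop

\stm{Example.} Let $W$ be a solid torus. Then $\fb(W)=\fa(W)$, so 3.3
gives $\cH(W)=\cA(W)=P$. A slide is realized by an isotopy in $M$, so
the surjection $P\to\cH(M)$ kills $\cU$. Hence $\cH(M)\cong P/\cU$. With
$G=\Z$, $r_1=0$ and $\ell_1=\mathrm{id}$ this calculates
$\cH(S^1\times S^2)$. At $q=1$ the relations include $zx_2=0$ and
$2zx_1^2+z^2x_2=0$. They imply the relation $2zx_1^2=0$ found in [K-2].

\head{4.\ TRANSPORT ALONG PATHS IN MAPPING SPACES}

This section follows the method of [L] and [K-1, \S\S3--5].

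Let $\cM_r$ be the space of smooth maps of $r$ labelled circles into the
interior of $M$. Let $\mathcal{D}\subset\cM_r$ consist of the maps in
which two different components meet. A map outside $\mathcal{D}$
determines a link homotopy class. We use the following transversality
facts ([L]; [K-1, 3.1 and 3.2]). A generic path meets $\mathcal{D}$ in
finitely many mixed crossing changes. In a generic homotopy between such
paths, the preimage of $\mathcal{D}$ is a properly immersed
$1$-manifold. Its only singularities are transverse double points, which
correspond to maps with two mixed double points.

Let $Q$ be an $R$-module. By a \textit{skein invariant} we mean a
$Q$-valued link homotopy invariant which satisfies the skein relation.
Suppose that a skein invariant $\rho$ is given on links with fewer than
$r$ components. To a generic path $\gamma$ in $\cM_r$ we assign an affine
bijection $T_\gamma$ of $Q$, its \textit{transport}. For a single mixed
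crossing change from $K_+$ to $K_-$ it is
$$T_\gamma(y)=q^2y+qz\rho(K_0).$$
The reversed path has the inverse transport, a path missing $\mathcal{D}$
has the identity, and $T_{\gamma\gamma'}=T_\gamma\circ T_{\gamma'}$.

\stm{Lemma 4.1.} \textit{Assume that $z\delta\rho(K)=z\delta\rho(K')$ for
all homologous links $K,K'$ with $r-1$ components.}

\noindent a) \textit{$T_\gamma$ depends only on the homotopy class of
$\gamma$ relative to its ends. In particular, freely homotopic loops have
conjugate transports.}

\noindent b) \textit{Assume also that $T_\gamma=\mathrm{id}$ for every
loop in which only one component moves. Then $\rho$ extends to a skein
invariant of links with at most $r$ components, with arbitrarily
prescribed values on the $r$-component standard links.}

\pf a) It suffices to compare the two paths from $K_{++}$ to $K_{--}$
around a map with two mixed double points. The difference of their
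transports is the constant
$$q^2z\Big(\big(q^{-1}\rho(K_{0+})-q\rho(K_{0-})\big)
-\big(q^{-1}\rho(K_{+0})-q\rho(K_{-0})\big)\Big).$$
If the double points belong to different pairs of components, each stays
mixed when the other is smoothed. Then both inner terms equal
$z\rho(K_{00})$. If they belong to the same pair, the constant is
$q^2z\delta(\rho(K_{0+})-\rho(K_{+0}))$. This vanishes, because $K_{0+}$
and $K_{+0}$ differ by a replacement.

b) The space $\cM_r$ is a product of $r$ loop spaces. So every loop has
trivial transport, and $T_\gamma$ depends only on the ends of $\gamma$.

Let $\nu$ be a relabelling of a link $K$ which preserves the free
homotopy classes. Choose a path $\gamma$ from $K$ to a link $K'$ in which
freely homotopic components are parallel copies of one knot. Then $K'$ is
joined to $\nu K'$ by an isotopy. Since $T_{\nu\gamma}=T_\gamma$, the
transport from $K$ to $\nu K$ is the identity.

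So we may put $\rho(K)=T_\gamma(\rho(K_\alpha))$, using any labellings and
any generic path $\gamma$ from $K$ to its standard link. This is a link
homotopy invariant. To obtain the skein relation, let the path from $K_+$
begin with the change to $K_-$.\eop

A loop in which one component moves defines a map of a torus into $M$.
Suppose that this map is homotopic into $\partial M$ or into a circle.
Then it is homotopic into the complement of the other components, and by
4.1 a) the loop has trivial transport. This is the argument of
[K-1, \S7]. We use it together with a standard fact.

\stm{Lemma 4.2.} \textit{If $\pi_2(M)=0$, then every map of a torus into
$M$ which is not $\pi_1$-injective is homotopic into a circle.}

\pf If $\pi_1(M)$ is infinite, then $M$ is aspherical and $\pi_1(M)$ is
torsion-free. If it is finite, it acts freely on a homotopy $3$-sphere,
so its abelian subgroups are cyclic. In both cases the image of $\Z^2$ is
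cyclic, and the homomorphism $\Z^2\to\pi_1(M)$ factors through $\Z$.
Since $\pi_2(M)=0$, this homomorphism determines the homotopy class of
the map.\eop

\head{5.\ PROOFS OF THEOREMS 1.1, 1.2 AND 1.3}

We drop $M$ from the notation for the modules.

\pf[Proof of 1.1] The quotients $\cL=\cH/z\cH$ and $\cA=\cH/\cN$ have
the common quotient $\cB=\cH/(z\cH+\cN)$. So the natural map
$$\cH_\delta\longrightarrow\cL_\delta\times_{\cB_\delta}\cA_\delta$$
is onto, with kernel $z\cH_\delta\cap\cN_\delta$. Let $zy$ lie in this
kernel. By 3.2, multiplication by $z$ is injective on $\cA_\delta$, so
$y\in\cN_\delta$. Then $zy=0$ by 2.1. Thus the map is an isomorphism, and
3.2 gives
\begin{equation}\label{loc}
\cH_\delta\cong\cL_\delta\oplus z\,\cB_\delta[z].
\end{equation}
Here $z$ sends an element of $\cL_\delta$ to $z$ times its image in
$\cB_\delta$.

By 3.1 we can multiply each $K_\alpha\in\cL_\delta$ by a power of $q$ so
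that the resulting element $e_\alpha$ maps to $1$ in the summand
$\bar\alpha$ of $\cB_\delta$. By \eqref{L} and 3.1, the right hand side
of \eqref{loc} is then generated by the $e_\alpha$, with exactly the
stated relations.\eop

\pf[Proof of 1.2] Part a) is 2.1 and 3.4. For b) put
$$F=R\fb(M),\qquad\cV=\sigma^{-1}(\cN),\qquad Q=F/z\delta\cV .$$
By 2.1, $\sigma$ induces an epimorphism $\bar\sigma:Q\to\cH$. We construct
a skein invariant $\rho$ with values in $Q$ and $\rho(K_\alpha)=\alpha$,
by induction on the number of components.

Suppose that $\rho$ is defined for fewer than $r$ components. On these
links $\bar\sigma\rho(K)=K$, since both sides are skein invariants which
agree on standard links. If two such links $K,K'$ are homologous, then
$\rho(K)-\rho(K')$ is therefore represented by an element of $\cV$, and
so it is killed by $z\delta$. Thus 4.1 a) applies. By 4.2 and
atoroidality, every map of a torus is homotopic into a circle or into
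$\partial M$. So 4.1 b) applies as well, and the induction continues. The
resulting homomorphism $\rho:\cH\to Q$ satisfies
$\rho\bar\sigma=\mathrm{id}$. Hence $\ker\sigma=z\delta\cV$.

We now compare the two epimorphisms $f:F\to\cA$ and $p:P\to\cA$, whose
kernels are $\cV$ and $\cU$. Since $F$ and $P$ are free, there are maps
$\theta:F\to P$ and $\theta':P\to F$ with $p\theta=f$ and $f\theta'=p$.
The automorphisms $(x,y)\mapsto(x+\theta'y,y)$ and
$(x,y)\mapsto(x,y+\theta x)$ of $F\oplus P$ carry the kernel of $f+p$
onto $\cV\oplus P$ and $F\oplus\cU$ respectively. Dividing by $z\delta$
times these submodules gives
$$\cH\oplus P/z\delta P\ \cong\ F/z\delta F\oplus P/z\delta\,\cU .$$
Both $P/z\delta P$ and $F/z\delta F$ are isomorphic to
$(R/z\delta R)^{(\infty)}$. It remains to see that $\cH$ has a summand of
this form, for then it absorbs $P/z\delta P$.

Choose a section of $\fb(M)\to\fa(M)$, and let $F_1\subset F$ be the span
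of its image. By 3.3, $f(F_1)=\cA$. Subtract from every other basis
element an element of $F_1$ with the same image in $\cA$. This gives
$F=F_1\oplus F_2$ with $F_2$ free and contained in $\cV$. So
$F_2/z\delta F_2$ is a summand of $\cH$. If $\pi_1(M)$ is not abelian,
choose a commutator $c\neq1$. For every $n\geq1$, the multisets of $n$
copies of $c$ and of $n$ copies of $1$ have the same image in $\fa(M)$.
Hence $F_2$ has infinite rank.\eop

\pf[Proof of 1.3] Assume (i). By 3.3, $\cA\cong R\fa(M)$ is free, so
$\cH\cong\cA\oplus\cN$. By 2.1, $\cN$ is the torsion submodule and is
killed by $z\delta$. This gives (ii), (iii) and (iv).

Suppose that (i) fails. Choose $h\in H_1(M)$ with
$d=\kappa(\langle0,h\rangle)>0$. Then $\kappa(\langle0,nh\rangle)=nd$
for $n\geq1$. By \eqref{loc}, $\cH_\delta$ contains
$R_\delta/(q^{2nd}-1)$ for all these $n$. No non-zero element of $R$
annihilates all these modules, so (iii) fails.

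Next let $\Gamma$ be a graph with two vertices, whose weights represent
$0$ and $h$. By 3.1 and 3.2, the element
$E(\Gamma)=\Gamma-t\Gamma_{(12)}$ is killed by $q^{2d}-1$. Since $\cN$ is
a torsion module, there are a link $K$ and a knot $K'$ with
$\delta K=zK'$ in $\cH/\Tors\cH$. If this module were free, $K'$ would be
divisible by $\delta$ in it, because $z$ and $\delta$ are coprime. Now
the polynomial ring $\Lambda[t]$ is a torsion-free $R$-module through
$z=\delta t$. The assignment $L\mapsto t^{|L|-1}$, $\emptyset\mapsto0$,
is a skein invariant with values in it. It sends $K'$ to $1$, which is
not divisible by $\delta$. So (ii) fails. This proves a).

For b), note that all $\lambda(\alpha)$ and $\kappa(\eta)$ vanish. By the
splitting, $\cN/z\cN$ is the kernel of $\cL\to\cB$. After rescaling the
generators by powers of $q$, this map is $\Lambda\fb(M)\to\Lambda\fa(M)$.
In particular $\delta$ is injective on $\cN/z\cN$. So if $y\in\cN$ and
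$\delta y\in z\cN$, then $y\in z\cN$, and $\delta y=0$ by 2.1. Thus
$z\cN\cap\delta\cN=0$, which is the assertion on the fibre product.

Modulo $\delta$ the skein relation reads $K_+-K_-=qzK_0$. Hence
$\cH/\delta\cH\to\cA/\delta\cA$ is obtained from
$\cC\to\cA/(q-1)\cA$ by the base change $\Z[z]\to R/\delta R$,
$z\mapsto qz$. This base change is free, so it preserves kernels. By the
splitting, the kernel of the first map is $\cN/\delta\cN$.\eop

\head{6.\ PROOF OF THEOREM 1.4}

We now have $q=1$ and rational coefficients. Let $\cC_n$ be the degree
$n$ part of $\cC(M)\otimes\Q$. We exhibit a function of knots which
extends to links with two components, but is obstructed by links with
three.

Put $H=\pi_1(T)=\Z^2$, so that $\pi_1(M)=\pi_1(M_1)*_H\pi_1(M_2)$. The
manifold $M$ is aspherical. In each factor $H$ is a cusp subgroup. Hence
it is malnormal, it has infinitely many double cosets, and it contains a
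conjugate of every subgroup $\Z^2$ of that factor. By malnormality, no
non-trivial element fixes two edges of the Bass--Serre tree. So a
subgroup $\Z^2$ of $\pi_1(M)$ cannot translate a line, and must fix a
vertex. Thus every $\pi_1$-injective map of a torus is homotopic into
$T$.

Choose $A_1,A_2\in\pi_1(M_1)\setminus H$ in different double cosets, and
likewise $B_1,B_2\in\pi_1(M_2)\setminus H$. Consider the words
\begin{equation}\label{word}
A_1\,n_1\,B_2\,n_4\,A_2\,n_2\,B_1\,n_3,\qquad n_i\in H.
\end{equation}
Conjugate cyclically reduced words of length at least $2$ differ by a
cyclic permutation followed by conjugation with an element of $H$
[L-S, IV.2.8]. So the cyclic sequence of double cosets is an invariant of
the conjugacy class, which we call its \textit{type}. The classes of type
$(A_1,B_2,A_2,B_1)$ are those of the words \eqref{word}. By malnormality
the class determines the $n_i$. Define a function of knots by
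$$\varphi=\det(n_1-n_2,\ n_3-n_4)$$
on these classes, and $\varphi=0$ on all others.

\stm{Lemma 6.1.} \textit{There is a linear form on $\cC_2$ which sends
$zK$ to $\varphi(K)$ for every knot $K$.}

\pf Apply 4.1 with $r=2$, $Q=\Q$, $q=z=1$, $\rho=\varphi$ on knots and
$\rho(\emptyset)=0$. The first assumption holds because $\delta=0$.
Consider a loop in which one component moves while the other, $K$, stays
fixed. By 4.2 we may assume that the torus map is a covering of $T$,
traced by loops of some class $a\in H$. We may also assume that $K$
misses $T$, or crosses it as prescribed by a cyclically reduced word.

The transport is then the translation by an integer multiple of
$\sum\pm\varphi(K_p)$. Here $p$ runs through $K\cap T$, the sign records
the direction of crossing, and $K_p$ is $K$ with $a$ inserted at $p$.
Insertion preserves the type, so only the classes \eqref{word} matter.
For these we add $a$ to $n_1$ or to $n_2$ with one sign, and to $n_3$ or
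to $n_4$ with the other. The first two terms have sum $2\varphi(K)$, and
so do the last two. Hence the transport is trivial and $\rho$ extends.
The required form is $z^{2-|L|}L\mapsto\rho(L)$.\eop

\stm{Lemma 6.2.} \textit{There is no linear form $\Phi$ on $\cC_3$ with
$\Phi(z^2K)=\varphi(K)$ for every knot $K$.}

\medskip

The proof is a calculation in a degenerate double affine Hecke algebra.
For the description of such algebras by braids on the torus, and for the
device of moving a closed curve around the torus, compare [M-S].

\pf Suppose that $\Phi$ exists.

\smallskip\noindent\textbf{Step 1: braids.} Thicken $T=\mathbb{R}^2/\Z^2$
to $T\times[0,1]$, with $M_1$ below and $M_2$ above. Choose generic points
$p_1,\dots,p_4$ in a small disk around the base point of $T$. Fix disjoint
arcs in $M_1$ from $p_3$ to $p_1$ and from $p_4$ to $p_2$, representing
$A_1$ and $A_2$. Fix disjoint arcs in $M_2$ from $p_1$ to $p_3$ and from
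$p_2$ to $p_4$, representing $B_1$ and $B_2$.

Consider braids $\beta$ in $T\times[0,1]$ on these four points, whose
permutation is trivial (\textit{even} braids) or is the transposition of
$p_1$ and $p_2$ (\textit{odd} braids). Orient strands $1,2$ upwards and
strands $3,4$ downwards. The fixed arcs close $\beta$ up to a link
$L(\beta)$. For even $\beta$ this link has two components. For odd $\beta$
it is a knot of the form \eqref{word}.

Let $\beta$ be even. A crossing of strands $1,3$ or $2,4$ is a
self-crossing. Smoothing a crossing of strands $1,4$ or $2,3$ gives a
knot which can be homotoped to meet $T$ at most twice. Smoothing a
crossing of strands $3,4$ gives a knot of type $(A_1,B_1,A_2,B_2)$. On
all these knots $\varphi$ vanishes. So $\Phi(zL(\beta))$ is unaffected by
crossing changes, except for those between strands $1$ and $2$. It
therefore depends only on the image of $\beta$ in
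$$\mathfrak{B}=\mathrm{Br}_2(T)\times\Z^2\times\Z^2 .$$
Here the first factor is the braid group of strands $1,2$, and the others
record the classes of strands $3,4$. The same is clear for
$\varphi(L(\beta))$ when $\beta$ is odd.

Define a $\Q$-linear form $\psi$ on the group algebra of $\mathfrak{B}$
over $\Q[\epsilon]/(\epsilon^2)$ by
$$\begin{array}{lll}
\psi(\beta)=\Phi(zL(\beta)),&\psi(\epsilon\beta)=0&\text{for even }\beta,\\[2pt]
\psi(\beta)=0,&\psi(\epsilon\beta)=\Phi(z^2L(\beta))=\varphi(L(\beta))
&\text{for odd }\beta .
\end{array}$$
Let $\mathfrak{A}$ be the quotient of this algebra by the largest
two-sided ideal contained in $\ker\psi$.

\smallskip\noindent\textbf{Step 2: relations in $\mathfrak{A}$.} Let
$\tau$ be the positive half twist of strands $1,2$. If $\beta\beta'$ is
odd, then $L(\beta\tau\beta')$, $L(\beta\tau^{-1}\beta')$,
$L(\beta\beta')$ is a mixed skein triple. If $\beta\beta'$ is even, the
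first two are homotopic knots. Hence in $\mathfrak{A}$
\begin{equation}\label{hecke}
\tau-\tau^{-1}=\epsilon .
\end{equation}

For $0\neq a\in\Z^2$ let $X_{a,i}$ be the even braid in which only $p_i$
moves, along a straight line, so that the oriented $i$-th strand acquires
the class $a$. Write $a=ka_0$ with $a_0$ primitive and $k>0$. Add to
$L(\beta\beta')$ a straight horizontal loop of class $a$ at the level
between $\beta$ and $\beta'$. Translate this loop once across $T$, back
to its initial position. After a small perturbation it crosses each strand
$k$ times, with a sign given by the direction of the strand. The smoothing
at strand $i$ is $L(\beta X_{a,i}\beta')$. The link has returned to
itself, so $z$ times the signed sum of the smoothings is zero in $\cC(M)$.
Hence in $\mathfrak{A}$
\begin{equation}\label{sweep}
X_{a,1}+X_{a,2}=X_{a,3}+X_{a,4}.
\end{equation}

\smallskip\noindent\textbf{Step 3: a relation of second order.} Write
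$X_i,Y_i,Z_i$ for $X_{a,i}$ with $a=(1,0),(0,1),(1,1)$, and put
$$u=X_1-X_2,\quad v=Y_1-Y_2,\quad\bar u=X_3-X_4,\quad\bar v=Y_3-Y_4 .$$
The elements $\bar u,\bar v$ are central. The braids $X_1$ and $X_2$
commute, since they move points along disjoint lines. So
$u^2=2(X_1^2+X_2^2)-(X_1+X_2)^2$, and similarly for $v,\bar u,\bar v$.
Since $X_{2a,i}=X_{a,i}^2$, relation \eqref{sweep} gives
$$u^2=\bar u^2,\qquad v^2=\bar v^2 .$$
Next, $uv=2(X_1Y_1+X_2Y_2)-(X_1+X_2)(Y_1+Y_2)$, and $Z_i=X_iY_i$ for
$i=3,4$. Using \eqref{sweep} again we get
$$uv-\bar u\bar v=2(X_1Y_1-Z_1)+2(X_2Y_2-Z_2).$$

The paths of $p_i$ in $X_iY_i$ and in $Z_i$ bound a triangle
$p_i+\Delta$, where $\Delta$ is one half of the unit square. The triangles
$\Delta$ and $-\Delta$ tile $T$. So exactly one of $p_2-p_1$ and $p_1-p_2$
lies in the image of $\Delta$. Thus $X_iY_i=Z_i$ for one $i\in\{1,2\}$.
For the other $i$, the two braids differ by a single crossing change of
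strands $1,2$. By \eqref{hecke},
$$uv=\bar u\bar v+c\,\epsilon\omega$$
with $c=\pm2$ and an odd braid $\omega$. The braids $\omega Y_1$ and
$Y_2\omega$ differ by crossing changes, and so do $\omega Y_2$ and
$Y_1\omega$. Since $\epsilon^2=0$, relation \eqref{hecke} gives
$\epsilon\omega v=-\epsilon v\omega$.

Put $w=u\bar v-v\bar u$. The identities $u(uv)=\bar u^2v$ and
$(uv)v=u\bar v^2$ now read
$$\bar uw=-c\,\epsilon u\omega,\qquad\bar vw=-c\,\epsilon v\omega .$$
Multiply the first by $\bar v$ and the second by $\bar u$, and subtract.
We obtain $\epsilon w\omega=0$ in $\mathfrak{A}$, and so
$\psi(\epsilon w\omega)=0$.

\smallskip\noindent\textbf{Step 4: evaluation.} Let $\beta$ be an even
braid whose oriented strands have the classes $m_1,\dots,m_4\in\Z^2$. By
the definition of $\varphi$,
$$\psi(\epsilon\beta\omega)=\det\big(\pm(m_1-m_2)+c_1,\ m_3-m_4+c_2\big),$$
where the sign and the vectors $c_1,c_2$ do not depend on $\beta$. In the
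signed sum over the four terms of $u\bar v$ the constants cancel, and the
result is $\pm4$. In the same way the four terms of $v\bar u$ give
$\mp4$. Thus $\psi(\epsilon w\omega)=\pm8$, a contradiction.\eop

Let $\mathcal{K}$ be the rational vector space with basis the homotopy
classes of knots in $M$. If $\varphi$ vanished on the kernel of
$\mathcal{K}\to\cC_3$, $x\mapsto z^2x$, then it would extend to a form
$\Phi$ as in 6.2. So there is $x\in\mathcal{K}$ with $z^2x=0$ and
$\varphi(x)\neq0$. By 6.1, $zx\neq0$. This proves theorem 1.4.\eop

\head{REFERENCES}

\begin{itemize}
\item[{[C-S]}] \textsc{M.\ Chas, D.\ Sullivan}. \textsl{String topology}.
arXiv:math/9911159
\item[{[H-P]}] \textsc{J.\ Hoste, J.\ H.\ Przytycki}. \textsl{Homotopy
skein modules of orientable $3$-manifolds}. Math.\ Proc.\ Cambridge
Philos.\ Soc.\ 108, 1990, 475--488
\item[{[K-1]}] \textsc{U.\ Kaiser}. \textsl{Presentations of homotopy skein
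modules of oriented $3$-manifolds}. J.\ Knot Theory Ramifications 10,
2001; arXiv:math/0007031
\item[{[K-2]}] \textsc{U.\ Kaiser}. \textsl{Deformation of string topology
into homotopy skein modules}. Algebr.\ Geom.\ Topol.\ 3, 2003, 1005--1035
\item[{[K-3]}] \textsc{U.\ Kaiser}. \textsl{HOMFLYPT skein theory, string
topology and $2$-categories}. arXiv:2005.00494
\item[{[L]}] \textsc{X.-S.\ Lin}. \textsl{Finite type link invariants of
$3$-manifolds}. Topology 33, 1994, 45--71
\item[{[L-S]}] \textsc{R.\ C.\ Lyndon, P.\ E.\ Schupp}.
\textsl{Combinatorial group theory}. Springer, 1977
\item[{[M-S]}] \textsc{H.\ R.\ Morton, P.\ Samuelson}. \textsl{DAHAs and
skein theory}. arXiv:1909.11247
\item[{[O]}] \textsc{T.\ Ohtsuki} (ed.). \textsl{Problems on invariants of
knots and $3$-manifolds}. Geom.\ Topol.\ Monogr.\ 4, 2002, 377--572
\item[{[P]}] \textsc{J.\ H.\ Przytycki}. \textsl{Homotopy and $q$-homotopy
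skein modules of $3$-manifolds: an example in Algebra Situs}.
arXiv:math/0402304
\end{itemize}

\end{document}
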